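\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\s}{{}^\sigma\!}
\newcommand{\n}{{}^\nu\!}
\newcommand{\sub}{\subseteq}
\newcommand{\tors}{E(K)_{\mathrm{tors}}}

\begin{document}

\title[The $L$-ratio of a quadratic $\Q$-curve]{The $L$-ratio of a quadratic $\Q$-curve as a lattice index}
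\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve without CM over a quadratic field $K$, isogenous over $K$ to its conjugate but not to a curve over $\Q$. Bruin and Ferraguti proved that $L(E,1)$ is a rational multiple of the period of $E$ and, under a generalized Manin conjecture, they gave an effective multiple of the denominator. We give a short proof of their theorem, in which $L(E,1)$ is the determinant of a linear map of $K\otimes\R$. The proof uses only a weak form of the conjecture, and it yields a denominator which divides theirs and does not depend on the choice of a differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field. The Birch and Swinnerton-Dyer conjecture predicts that $L(E,1)$ is a rational multiple of the period of $E$. Once a multiple of the denominator is known, a numerical approximation determines this rational number, and in particular decides whether $L(E,1)$ is zero. Over $\Q$, such a multiple comes from a modular parametrization, the Manin--Drinfel'd theorem and a bound for the Manin constant. Manin's conjecture on this constant is proved in the recent preprint \cite{cln}.

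Suppose now that $E$ is a $\Q$-curve completely defined over a quadratic field $K$. In \cite[Theorem 10.1]{bf}, Bruin and Ferraguti show that the \emph{$L$-ratio}
$$\cL\coloneqq L(E,1)\cdot\frac{\sqrt{|\Delta_K|}}{\Omega_E}$$
is rational, and they bound its denominator under a conjecture on the Manin ideal of Gonz\'alez and Lario \cite{gola}. They construct one parametrization of $E$ from the theory of building blocks, by splitting a cocycle of Gauss sums. They then express $L(E,1)$ as a quadratic form in the periods, separately for real and imaginary $K$, and estimate the constants introduced by this choice.

The proof below works with the group of all parametrizations of $E$. In section \ref{newform} we will see that the first Fourier coefficient identifies this group with a lattice in $K$. In section \ref{computing} we show that integration from $i\infty$ to $0$ is then a linear map of $K\otimes\R$ with determinant $L(E,1)$, which already gives the rationality. In section \ref{manid} we use the Manin ideal to find an explicit lattice of parametrizations sending the cusp $0$ into $\tors$, and a comparison of covolumes gives the bound. Building blocks, cocycles and denominator ideals are not needed.

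The strategy of combining Manin--Drinfel'd with the Manin ideal is that of \cite{bf}. So are the comparison of Euler factors and the use of the dual isogeny to compare N\'eron differentials, but the proof relies on no result of that paper. The idea of writing a product of conjugate $L$-values as a lattice index is due to Agashe and Stein, for newform quotients of $J_0(N)$ (see \cite[Theorem 4.5]{agst} and \cite[Theorem 2.1]{ag}).

The result, stated in full in section \ref{mainsec}, is the following.

\begin{theorem*}
Let $E$ be a $\Q$-curve without CM, completely defined over a quadratic field $K$ and not isogenous to a curve over $\Q$. Then $\cL\in\Q$. Under the generalized Manin conjecture, or just under Hypothesis \ref{weak}, we have
$$(es)^2\cdot\cL\in\Z,$$
where $e$ is the exponent of $\tors$ and $s$ is the least common multiple of the degrees of the cyclic $K$-isogenies with source $E$.
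\end{theorem*}

The integer $(es)^2$ divides the one found in \cite{bf}. In section \ref{exs} we compare the two in an example. We also explain there why the weaker hypothesis matters: if the conjecture is imposed on \emph{every} optimal parametrization, it can fail at primes ramified in $K$.

\section*{Notation and conventions}

We fix a quadratic field $K\sub\C$ of discriminant $\Delta_K$, with $\gal(K/\Q)=\{1,\nu\}$. Elliptic curves, their isogenies and their differentials are defined over $K$ unless stated otherwise. We fix an elliptic curve $E$ without CM, not isogenous to the base change of a curve over $\Q$, an isogeny $\mu\colon E\to\n E$ and a non-zero invariant differential $\omega$ on $E$. Define $m\in\Z$ and $\alpha\in K$ by
$$\n\mu\circ\mu=m,\qquad \mu^*(\n\omega)=\alpha\omega,$$
so that $N_{K/\Q}(\alpha)=m$ and $\deg\mu=|m|$. The integer $m$ is not a square, as otherwise $\res_{K/\Q}(E)$ would have an elliptic factor over $\Q$. Its square-free part, taken with its sign, is denoted by $m_0$.

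The integers $e$ and $s$ are as in the theorem above. Since $E$ has no CM, the cyclic isogenies between two curves in its (finite) isogeny class are those of minimal degree. By duality and conjugation, any cyclic isogeny from or to $E$ or $\n E$ has degree dividing $s$.

If $\eta$ is a non-zero invariant differential on an elliptic curve, its \emph{Weierstrass ideal} $\delta_\eta$ is the fractional ideal such that $\delta_\eta^{-1}\eta$ is the module of invariant differentials on the N\'eron model. Isogenies $\varphi$ extend to N\'eron models, so
\begin{equation}\label{neron}
\delta_{x\eta}=x\delta_\eta\quad(x\in K^*),\qquad \delta_{\varphi^*\eta}\sub\delta_\eta.
\end{equation}
We write $\delta=\delta_\omega$.

For lattices $A,B$ in $K_\R\coloneqq K\otimes\R$, we write $[A:B]$ for the covolume of $B$ divided by that of $A$. If $K$ is real, we identify $K_\R$ with $\R^2$ by $x\mapsto(x,\n x)$ and put $\Lambda=\Z\omega_1\times\Z\omega_{1,\nu}$, where $\omega_1$ and $\omega_{1,\nu}$ are the least positive real periods of $(E,\omega)$ and $(\n E,\n\omega)$. If $K$ is imaginary, then $K_\R=\C$ and $\Lambda=\Z\omega_1+\Z\omega_2$ is the period lattice of $(E,\omega)$. As in \cite{bf}, $\Omega_E$ is $\omega_1\omega_{1,\nu}/N_{K/\Q}(\delta)$ in the first case and $2|\Im(\omega_1\overline{\omega_2})|/N_{K/\Q}(\delta)$ in the second. In both cases
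\begin{equation}\label{period}
[\delta:\Lambda]=\Omega_E/\sqrt{|\Delta_K|}.
\end{equation}

\section{The newform attached to $E$}\label{newform}

We start, as \cite{bf} does, from the modularity of $E$. It is due to Ribet \cite[\S\S4--7]{rib} and Khare--Wintenberger \cite{kw}; for the Euler factors see \cite{mil} and \cite{car}.

\begin{theorem}\label{modularity}
There is a newform $f=\sum a_nq^n\in S_2(\Gamma_1(N),\varepsilon)$, with quadratic coefficient field $F$ and Galois conjugate $\s f$, whose abelian variety $A_f$ is $\Q$-isogenous to $\res_{K/\Q}(E)$. The character $\varepsilon$ is either trivial or the quadratic character of $K$. The $L$-function of $E$ is the product of those of $f$ and $\s f$, Euler factor by Euler factor.
\end{theorem}

Since $f$ has weight $2$, the character $\varepsilon$ is even. Hence $\varepsilon=1$ when $K$ is imaginary.

\begin{lemma}\label{euler}
Suppose that $\varepsilon=1$. Then $p\mid N$ and $a_p=0$ for every prime $p\mid\Delta_K$, and all $a_n$ lie in $\Z[\sqrt{m_0}]$.
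\end{lemma}

\begin{proof}
Let $p\mid\Delta_K$. The Euler polynomial of $E$ at the prime above $p$ either has degree at most $1$, or has degree $2$ and leading coefficient $p$. As its degree is not $4$, we have $p\mid N$. Then $a_p\in\{0,\pm1\}$ by \cite[Theorem 3]{al} and the polynomial is $(1-a_px)^2$, which forces $a_p=0$.

For unramified $p$, the trace of $a_p$ is the $p$-th Dirichlet coefficient of the $L$-function of $E$. It is $0$ if $p$ is inert. It is even if $p$ splits, because the two primes above $p$ have the same Euler factor, $E$ being isogenous to $\n E$. So every $a_p$ is an integer of $F$ with even trace. Since $F=\Q(\sqrt{m_0})$ (see Lemma \ref{coeff}), such integers form the ring $\Z[\sqrt{m_0}]$, and the $a_n$ are integer polynomials in the $a_p$.
\end{proof}

\subsection{Modular parametrizations}

Let $X$ be the model of $X_1(N)$ over $\Q$ whose rational functions are those with rational $q$-expansion at $i\infty$. We identify a cusp form $g$ with the differential $g\,dq/q$, and we use the following standard facts (see \cite{di} and \cite{shi}).
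\begin{enumerate}
\item[(X1)] The cusp $i\infty$, the diamond operators $\langle d\rangle$ and the Hecke operators $T_n$ are defined over $\Q$, and Galois conjugation acts on differentials through their Fourier coefficients.
\item[(X2)] The differentials of the optimal quotient $A_f$ of the Jacobian of $X$ form the space $S=\C f+\C\,\s f$. The field $F$ acts on $A_f$ up to isogeny, with $a_n$ acting as $T_n$.
\item[(X3)] A Galois automorphism raising $N$-th roots of unity to the power $d$ sends the cusp $0$ to $\langle d\rangle^{-1}0$ \cite[Theorem 1.3.1]{stev}.
\item[(X4)] The divisor class of $(0)-(i\infty)$ has finite order (Manin--Drinfel'd, \cite{man} and \cite{drin}).
\end{enumerate}
For a curve $E_0$ isogenous to $E$, let $\cP(E_0)$ be the group of morphisms $\pi\colon X_K\to E_0$ which send $i\infty$ to the origin and pull invariant differentials back into $S$. This is $\Hom_K(A_f,E_0)$. It is free of rank $2$, because $A_f$ is $K$-isogenous to $E^2$. For $\pi\in\cP(E)$, let $\gamma(\pi)\in K$ be the first Fourier coefficient of $\pi^*\omega$.

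\begin{lemma}\label{coeff}
We have $F=\Q(\sqrt m)$. For a suitable choice of $\sqrt m$, the action
$$(u+v\sqrt m)*x\coloneqq ux+v\cdot\n(\alpha x)\qquad(u,v\in\Q,\ x\in K)$$
of $F$ on $K$ satisfies
\begin{equation}\label{expansion}
\pi^*\omega=\sum_{n\geq1}\bigl(a_n*\gamma(\pi)\bigr)q^n\qquad\mbox{for all }\pi\in\cP(E).
\end{equation}
In particular $\gamma$ is injective, and its image is a lattice in $K$.
\end{lemma}

\begin{proof}
Through its action on $A_f$, the field $F$ makes $\cP(E)\otimes\Q$ a vector space of dimension $1$. The operator $\pi\mapsto\n(\mu\circ\pi)$ is $F$-linear by (X1), and its square is $m$. It is therefore multiplication by an element $\sqrt m\in F$. It replaces $\pi^*\omega$ by $\n(\alpha\,\pi^*\omega)$, so $\gamma$ is $F$-linear for the action $*$. The $n$-th coefficient of $\pi^*\omega$ is the first coefficient of $T_n(\pi^*\omega)$, and hence equals $a_n*\gamma(\pi)$.
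\end{proof}

\section{Computing $L(E,1)$}\label{computing}

Write $f=g_1+\sqrt m\,g_2$, where $g_1,g_2\in S$ have rational coefficients, and put
$$\lambda_j\coloneqq L(g_j,1)=\int_{i\infty}^0g_j\,\frac{dq}{q}\in\R.$$
Extend the action $*$ to $K_\R$ by linearity, and define
$$\Theta\colon K_\R\to K_\R,\qquad \Theta x=\lambda_1x+\lambda_2(\sqrt m*x).$$
This map commutes with $F$. Since $\sqrt m$ acts with trace $0$ and determinant $-m$,
\begin{equation}\label{det}
\det\Theta=\lambda_1^2-m\lambda_2^2=L(f,1)L(\s f,1)=L(E,1).
\end{equation}

\begin{proposition}\label{index}
Suppose that $L(E,1)\neq0$. Let $M\sub\gamma(\cP(E))$ be a lattice, and let $k\geq1$ be an integer which kills $\pi(0)$ and $(\n\pi)(0)$ whenever $\gamma(\pi)\in M$. Then $k\Theta M$ is a sublattice of $\Lambda$ and
$$|\cL|\cdot k^2\cdot[\delta:M]=[\Lambda:k\Theta M].$$
\end{proposition}

\begin{proof}
Let $x=\gamma(\pi)\in M$. By \eqref{expansion}, $\pi^*\omega=xg_1+(\sqrt m*x)g_2$. So the integrals of $\pi^*\omega$ and $(\n\pi)^*(\n\omega)$ from $i\infty$ to $0$ are the images of $\Theta x$ under the two $\R$-algebra maps $K_\R\to\C$. By assumption, $k$ times these integrals are periods of $\omega$ and $\n\omega$ respectively, whence $k\Theta x\in\Lambda$. By \eqref{det},
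$$[\Lambda:k\Theta M]=[\Lambda:\delta]\cdot[\delta:M]\cdot k^2\,|L(E,1)|,$$
and we conclude by \eqref{period}.
\end{proof}

\subsection{The image of the cusp $0$}

We would like to take $k=e$, so we need to know when $\pi(0)$ is defined over $K$. For $\pi\in\cP(E_0)$ put
$$c_\pi(d)\coloneqq\pi(\langle d\rangle i\infty)\in E_0(K),\qquad C(\pi)\coloneqq\{c_\pi(d)\colon\varepsilon(d)=1\}.$$
Since $\langle d\rangle$ acts on $S$ as $\varepsilon(d)=\pm1$, the map $\pi\circ\langle d\rangle-\varepsilon(d)\pi$ is constant, that is,
\begin{equation}\label{diamond}
\pi\circ\langle d\rangle=\varepsilon(d)\pi+c_\pi(d).
\end{equation}

\begin{lemma}\label{cusps}
Let $\pi\in\cP(E_0)$.
\begin{enumerate}
\item[i)] If $C(\pi)=0$, then $\pi(0)$ and $(\n\pi)(0)$ are torsion points defined over $K$.
\item[ii)] There is a prime $\ell$ such that $\ell\,C(\pi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By (X3) and Theorem \ref{modularity}, the conjugates of $0$ over $K$ have the form $\langle d\rangle0$ with $\varepsilon(d)=1$. By \eqref{diamond} they all have the same image, so $\pi(0)\in E_0(K)$. This point is torsion by (X4). The same applies to $\n\pi$, since $C(\n\pi)=\n C(\pi)$.

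ii) Let $\varepsilon(d)=1$. If $\varepsilon(b)=-1$ for some $b$, then computing $c_\pi(bd)$ from \eqref{diamond} in both orders gives $-c_\pi(d)+c_\pi(b)=c_\pi(b)+c_\pi(d)$, and we can take $\ell=2$.

If $\varepsilon=1$, take a prime $\ell\mid\Delta_K$. In a complex uniformization of $E_0$ we have $\pi(z)=\sum(b_n/n)e^{2\pi inz}$ with $\sum b_nq^n\in S$. By Lemma \ref{euler}, $\ell\mid N$ and $b_n=0$ whenever $\ell\mid n$. Hence
$$\sum_{u=0}^{\ell-1}\pi(z+u/\ell)=0.$$
Let $z$ tend vertically to $a/(\ell N)$, where $ad\equiv1\bmod N$. Each fraction $(a+uN)/(\ell N)$ is in lowest terms, with numerator and denominator congruent to $a$ and $0$ modulo $N$. It therefore represents the cusp $\langle d\rangle i\infty$, and we get $\ell\,c_\pi(d)=0$.
\end{proof}

\begin{remark}
In \cite[Lemma 7.3]{bf}, $\pi$ is taken to factor through the quotient of $X$ by a group of diamond operators fixing its differential. Such a factorization is not automatic, as the identity map of $X_1(11)$ shows, and this is why we need part ii). For $\varepsilon=1$, that part is a dual form of the fact that $T_\ell$ acts as $\ell$ on the Shimura subgroup \cite{lo}.
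\end{remark}

\section{The Manin ideal}\label{manid}

Let $\pi_0\in\cP(E_0)$ be non-zero and let $\omega_0$ be a non-zero invariant differential on $E_0$. The \emph{Manin ideal} $\mathfrak c(\pi_0)$ of \cite{gola} is defined by the condition that the Fourier coefficients of $\pi_0^*\omega_0$ generate the fractional ideal $\mathfrak c(\pi_0)\delta_{\omega_0}$. The map $\pi_0$ is \emph{optimal} if it does not factor through an isogeny onto $E_0$ of degree greater than $1$. The generalized Manin conjecture, in the form assumed in \cite[Conjecture 8.4]{bf}, says that $\mathfrak c(\pi_0)=(1)$ for optimal $\pi_0$. We use only the following consequence of it.

\begin{hypothesis}\label{weak}
If $E_0$ is isogenous to $E$, if $\pi_0\in\cP(E_0)$ is optimal and if $r\in\Q$ satisfies $r\,\mathfrak c(\pi_0)\sub\cO_K$, then $r\in\Z$.
\end{hypothesis}

As Manin ideals are integral \cite{gola}, this says that $\mathfrak c(\pi_0)$ is not divisible by any rational prime.

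Let $R=\cO_F$ if $K$ is real and $R=\Z[\sqrt{m_0}]$ if $K$ is imaginary. By Lemma \ref{euler}, $R$ contains all the $a_n$. Consider the lattices
$$M_1\coloneqq s\delta+s\sqrt{m_0}*\delta,\qquad M\coloneqq\{x\in M_1\colon R*x\sub M_1\}.$$
The first is stable under $\Z[\sqrt{m_0}]$ and the second under $R$.

\begin{lemma}\label{isogeny}
Let $\psi\colon E_0\to E$ be a cyclic isogeny of degree $d$.
\begin{enumerate}
\item[i)] If an integer $g$ is divisible by every prime dividing $s/d$, then $g\psi$ kills every point of prime order in $E_0(K)$.
\item[ii)] There is such an integer $g\geq1$ with $M_1\sub g\,\delta_{\psi^*\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $P\in E_0(K)$ have prime order $\ell$, and let $\rho\colon E_0\to E_0/\langle P\rangle$ be the quotient map. If $\rho\widehat\psi$ is cyclic, then $\ell d\mid s$, so $\ell\mid g$. Otherwise $\rho\widehat\psi=\ell\kappa$ for some isogeny $\kappa$. Then $\widehat\psi=\widehat\rho\kappa$, so $\psi=\widehat\kappa\rho$ kills $P$.

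ii) Put $\delta_0=\delta_{\psi^*\omega}$. Applying \eqref{neron} to $\widehat\psi$ gives $d\delta\sub\delta_0$. Next, let $\varphi\colon\n E\to E_0$ be a cyclic isogeny; its degree $d'$ divides $s$. We have $\psi\varphi=c\cdot\n\mu$ for some $c\in\Q^*$, and we define $v\in\Q^*$ by $c\sqrt m=v\sqrt{m_0}$. Since $\varphi^*\psi^*\omega=c\cdot\n(\alpha\omega)$, applying \eqref{neron} to $\varphi$ gives $v\sqrt{m_0}*\delta\sub\delta_0$. Thus
$$M_1\sub(s/d)\,\delta_0+(s/v)\,\delta_0.$$
Comparing degrees, $dd'=c^2|m|=v^2|m_0|$, so that
$$(s/v)^2=|m_0|\cdot(s/d)\cdot(s/d').$$
Hence $s/v$ is an integer divisible by every prime dividing $s/d$, and we can take $g=\gcd(s/d,s/v)$.
\end{proof}

\begin{proposition}\label{lattice}
Assume Hypothesis \ref{weak}. Then every $x\in M$ equals $\gamma(\pi)$ for some $\pi\in\cP(E)$ with $C(\pi)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{coeff} we can write $x=r\gamma(\pi_1)$, where $r\in\Q$ and $\pi_1$ is a primitive element of $\cP(E)\simeq\Z^2$. Factor $\pi_1=\psi\circ\pi_0$ with $\psi\colon E_0\to E$ an isogeny of maximal degree. Then $\pi_0$ is optimal, and after translating it by $-\pi_0(i\infty)\in\ker\psi$ it lies in $\cP(E_0)$. Since $\pi_1$ is primitive, $\psi$ is cyclic. Let $g$ be as in Lemma \ref{isogeny} ii).

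By \eqref{expansion}, the Fourier coefficients of $r\,\pi_0^*(\psi^*\omega)$ are the elements $a_n*x$, which lie in $M_1$. Therefore
$$r\,\mathfrak c(\pi_0)\,\delta_{\psi^*\omega}\sub g\,\delta_{\psi^*\omega},$$
and the hypothesis gives $r\in g\Z$. So $\pi\coloneqq r\pi_1$ lies in $\cP(E)$ and $\gamma(\pi)=x$. Finally, $C(\pi)=r\psi(C(\pi_0))=0$ by Lemma \ref{cusps} ii) and Lemma \ref{isogeny} i).
\end{proof}

\section{The main theorem}\label{mainsec}

To state the bound of \cite{bf}, write $\alpha=p_\alpha+q_\alpha\sqrt{\Delta_K}$ with $p_\alpha,q_\alpha\in\Q$, and let $D_\alpha=\{x\in\cO_K\colon x\alpha\in\cO_K\}$. Put $t=4$ if $m\equiv1\bmod4$, and $t=1$ otherwise.

\begin{theorem}\label{mainthm}
Let $\cL=L(E,1)\sqrt{|\Delta_K|}/\Omega_E$.
\begin{enumerate}
\item[i)] If $L(E,1)\neq0$, then $\cL\in\Q^*$.
\item[ii)] Assume the generalized Manin conjecture, or only Hypothesis \ref{weak}. Then $(es)^2\cL\in\Z$. In particular,
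\begin{equation}\label{bfbound}
\cL\cdot2q_\alpha\cdot|\tors|^2\cdot t\cdot N_{K/\Q}(D_\alpha)\cdot s^2\in\Z.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $L(E,1)\neq0$. For i), apply Proposition \ref{index} to the lattice $\gamma(\cP(E))$, with $k$ the order of $(0)-(i\infty)$. The number $[\delta:\gamma(\cP(E))]$ is rational because both lattices lie in $K$.

For ii), Proposition \ref{lattice} and Lemma \ref{cusps} i) allow us to apply Proposition \ref{index} to the lattice $M$ of section \ref{manid}, with $k=e$. As $[\delta:M]=s^2[M_1:M]/[M_1:s\delta]$, we get
$$(es)^2|\cL|=[M_1:s\delta]\cdot\frac{[\Lambda:e\Theta M]}{[M_1:M]},$$
where the three indices are integers. If $M=M_1$, we are done.

Otherwise $K$ is real, $m_0\equiv1\bmod4$ and $R=\Z[w]$ with $w=(1+\sqrt{m_0})/2$. Then $M/2M_1$ is the kernel of $1+\sqrt{m_0}$ on $M_1/2M_1$. It is non-zero because the determinant $1-m_0$ is even, so $[M_1:M]=2$. It remains to see that $j\coloneqq[\Lambda:e\Theta M]$ is even. The lattice $e\Theta M$ is stable under $w$ and contains $j\Lambda$, so $jw*\Lambda\sub\Lambda$. But $\sqrt{m_0}$ acts $\nu$-semilinearly, so it interchanges the two axes of $K_\R=\R^2$. The matrix of $jw$ in the basis $(\omega_1,0),(0,\omega_{1,\nu})$ of $\Lambda$ therefore has diagonal entries $j/2$, and $j$ is even.

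Finally, $N_{K/\Q}(D_\alpha)\cdot\alpha\in\cO_K$, so $2q_\alpha N_{K/\Q}(D_\alpha)$ is an integer. Since $e$ divides $|\tors|$, this gives \eqref{bfbound}.
\end{proof}

The bound is effective, since $\tors$ and the isogeny class of $E$ can be computed (for the latter, see \cite{bil}). Our $s$ divides the least common multiple of the minimal isogeny degrees in the class, which is the integer appearing in \cite[Theorem 10.1]{bf}.

\begin{remark}
The extra factors in \eqref{bfbound} appear if one uses a single parametrization, as in \cite{bf}. Let $m$ be square-free, let $\pi_1=\psi\circ\pi_0$ be primitive with $\gamma(\pi_1)^2\in\Q$, and assume only that $\mathfrak c(\pi_0)=(1)$. Put $\pi=(s/\deg\psi)\pi_1$ and $x=\gamma(\pi)$. By Lemmas \ref{cusps} and \ref{isogeny}, both $C(\pi)$ and $C(\n(\mu\circ\pi))$ vanish. Proposition \ref{index}, applied to $\Z x+\Z\,\n\alpha x$, then shows that $\cL\,e^2\cdot2q_\alpha N_{K/\Q}(x\delta^{-1})$ is an integer. The ideal generated by the coefficients of $\pi^*\omega$ contains $s\delta$, and by \eqref{expansion} it is contained in $t^{-1/2}x\cdot\n D_\alpha^{-1}$. Taking norms gives \eqref{bfbound}.
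\end{remark}

\section{Examples}\label{exs}

\subsubsection*{Example 1}
For the curve over $\Q(\sqrt{17})$ in \cite[\S11, Example 6]{bf}, the data given there show that $e=s=13$. Under Hypothesis \ref{weak}, the denominator of $\cL$ divides $13^4=28561$. The bound used in \cite{bf} is $244996258$.

\subsubsection*{Example 2}
Suppose that an odd prime $p$ divides $\Delta_K$ but not $s$; for instance, take $p=17$ in Example 1. We claim that some optimal parametrization has non-trivial Manin ideal.

Let $\p$ be the prime above $p$, and choose $\mu$ cyclic, so that $p\nmid m$. Then $\alpha$ is a unit at $\p$ and all $a_n$ lie in $\Z_{(p)}[\sqrt m]$. By \eqref{expansion}, the coefficients of $\pi^*\omega$ generate an ideal of valuation $\ord_\p\gamma(\pi)$ at $\p$. Rational numbers have even valuation and $\gamma(\cP(E))$ spans $K$, so there is a primitive $\pi$ for which $\ord_\p\gamma(\pi)-\ord_\p\delta$ is odd. Write $\pi=\psi\circ\pi_0$ with $\pi_0$ optimal and $\psi$ cyclic. Since $s\delta\sub\delta_{\psi^*\omega}\sub\delta$, the valuation $\ord_\p\mathfrak c(\pi_0)$ is odd, which proves the claim.

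Thus one cannot ask for $\mathfrak c(\pi_0)=(1)$ for all optimal $\pi_0$ at once. This obstruction does not apply to Hypothesis \ref{weak}, which allows $\ord_\p\mathfrak c(\pi_0)=1$. We do not prove that hypothesis here; its analogue over $\Q$ is part of \cite[Theorem 1.2]{cln}.

\end{document}
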